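\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\HZ}{{\rm Homeo}^+_{\Z}(\R)}

\begin{document}

\title{Quasi-total orders of minimal defect}
\author{Claude}
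\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Simon and Hartnick showed that the nonzero homogeneous quasimorphisms on a group are, up to scaling, the translation numbers of quasi-total orders, and that an order of defect $d$ yields a quasimorphism of defect at most $2d$. We determine the exact relation between the two defects. For every nonzero homogeneous quasimorphism $f$ on any group, the least defect of a quasi-total order with translation number $f$ is $\lceil D(f)+1-1/q(f)\rceil$. Here $q(f)\in\N\cup\{\infty\}$ is the least $q$ such that $qf$ is integer-valued on a thick set. As applications we prove that the Gromov norm of the bounded class of $f$ always equals $D(f)/2$, we characterize the translation numbers of circle actions of countable groups by the inequality $D(f)\leq 1/q(f)$, and we realize every nonzero homogeneous quasimorphism by a globally hyperbolic quasi-total triple.
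\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the correspondence between homogeneous quasimorphisms and bi-invariant partial orders which Ben Simon and Hartnick set up in \cite{BSH1,BSH2}. Their main theorem \cite[Theorem 1.2]{BSH2} says that the growth functions of a quasi-total order are nonzero homogeneous quasimorphisms, and that every nonzero homogeneous quasimorphism has a positive multiple of this form. Both kinds of objects carry a defect, but the two defects are compared there only in one direction, and with a loss of a factor $2$. We obtain the following results:
\begin{itemize}
\item[(a)] We determine all quasi-total orders with a prescribed translation number and a prescribed bound on the defect. In particular, we compute the least defect with which a given quasimorphism can be realized (Theorem \ref{Main}).
\item[(b)] We show that the Gromov norm of the bounded class of a homogeneous quasimorphism is exactly half its defect (Theorem \ref{Gromov}). This answers a question recorded by Rolli \cite{Rolli}.
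\item[(c)] We give a numerical criterion for a quasimorphism to come from a circle action (Theorem \ref{Circle}).
\item[(d)] We realize every nonzero homogeneous quasimorphism by a globally hyperbolic quasi-total triple (Theorem \ref{Hyp}). This answers a question from \cite{BSH2}.
\end{itemize}

\medskip

Precise statements require some terminology. Let $G$ be a group. A function $f:G\to\R$ is a \emph{quasimorphism} if its \emph{defect}
\[D(f):=\sup_{g,k\in G}|f(gk)-f(g)-f(k)|\]
is finite, and it is \emph{homogeneous} if $f(g^n)=nf(g)$ for all $g \in G$ and $n\in\Z$. A nonzero homogeneous quasimorphism $f$ \emph{sandwiches} a bi-invariant partial order $\leq$ on $G$ if there is $C>0$ such that $f(g)\geq C$ implies $g\geq e$. Such orders exist for every $f$: take the order with positive cone $\{e\}\cup\{f>D(f)\}$. If $f$ sandwiches $\leq$, then the growth functions of $\leq$ in the sense of Eliashberg and Polterovich \cite{EP} are positive multiples of $f$. More precisely, by \cite[Proposition 3.3]{BSH1},
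\[\lim_{n\to\infty}\frac{\inf\{p\in\Z\mid g^p\geq k^n\}}{n}=\frac{f(k)}{f(g)}\]
for every $k\in G$ and every dominant $g$, that is, every $g>e$ whose powers are cofinal in $G$.

The next definition is \cite[Definition 1.1]{BSH2}, phrased in terms of the height function $h$ instead of the half-spaces $\{h\geq n\}$.

\begin{definition}
A \emph{half-space order} $(X,\preceq,h)$ is a poset with a surjection $h:X\to\Z$ such that, for some constant $w$, the inequality $h(a)-h(b)\geq w$ implies $a\succeq b$. An action of $G$ on the set $X$ has \emph{defect bounded by $d$} if
\begin{equation}\label{DefectAction}
|h(ga)-h(gb)-h(a)+h(b)|\leq d\qquad(g\in G,\ a,b\in X).
\end{equation}
Its \emph{translation number} is the homogeneous quasimorphism
\[T_X(g):=\lim_{n\to\infty}\frac{h(g^na)}{n},\]
which does not depend on $a\in X$. The action is \emph{unbounded} if $T_X\neq0$. An effective action \emph{induces} a bi-invariant partial order on $G$, in which $g\leq g'$ means that $kga\preceq kg'a$ for all $k\in G$ and $a\in X$. An order induced by an effective unbounded action as above is called a \emph{quasi-total order of defect bounded by $d$ with translation number $T_X$}.
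\end{definition}

The model is the action of $\HZ$, the group of increasing homeomorphisms of $\R$ which commute with integer translations, on $(\R,\leq,\lfloor\,\cdot\,\rfloor)$. It has defect $1$, and its translation number is Poincar\'e's translation number $T_\R$. In general, \cite[Corollary 2.2]{BSH2} gives $D(T_X)\leq 2d$. This leaves the following problem.

\begin{problem}\label{Prob}
Given a nonzero homogeneous quasimorphism $f$, find the least $d=d(f)\in\N_0$ for which there is a quasi-total order of defect bounded by $d$ with translation number $f$.
\end{problem}

The answer involves one invariant besides $D(f)$.

\begin{definition}
A subset $Z\subset G$ is \emph{thick} if for every finite set $K\subset G$ there is $t\in G$ with $Kt\subset Z$. The \emph{denominator} $q(f)$ of $f$ is the least $q\in\N$ such that $f^{-1}(\frac1q\Z)$ is thick. If there is no such $q$, we put $q(f):=\infty$ and $1/q(f):=0$.
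\end{definition}

For example, an integer-valued $f$ has denominator $1$. So does $T_\R$, although it takes every real value (Example \ref{Examples}). Our main result solves Problem \ref{Prob} for all groups and all quasimorphisms.

\begin{theorem}\label{Main}
Let $f$ be a nonzero homogeneous quasimorphism on a group $G$, let $\leq$ be a bi-invariant partial order on $G$, and let $d\in\N_0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\leq$ is a quasi-total order of defect bounded by $d$ with translation number $f$.
\item[(ii)] $f$ sandwiches $\leq$, and $D(f)+1-1/q(f)\leq d$.
\end{itemize}
In particular,
\[d(f)=\Big\lceil D(f)+1-\frac1{q(f)}\Big\rceil .\]
\end{theorem}

Thus the bound $D(T_X)\leq2d$ improves to $D(T_X)\leq d$, and this has a converse up to an additive error of at most $1$ which is known exactly. The theorem also shows that most values in the interval $(d-1,d)$ cannot occur as $D(T_X)$:

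\begin{corollary}\label{Gap}
If $q(f)<\infty$, then $D(f)\in\frac1{q(f)}\Z$. We have $d(f)=\lceil D(f)\rceil$ if $q(f)<\infty$ and $D(f)-1/q(f)\in\Z$, and $d(f)=\lceil D(f)\rceil+1$ otherwise. The pairs $(D(f),d(f))$ which occur are precisely
\[(t,\lceil t\rceil+1)\ \ (t\geq0),\qquad \Big(m+\frac1r,\,m+1\Big)\ \ (m\in\N_0,\ r\in\N),\qquad(0,0).\]
\end{corollary}

Our first application is to bounded cohomology. The \emph{Gromov norm} $\|[\delta f]\|$ of the class of $f$ in $H^2_b(G;\R)$ is the infimum of $D(f')$ over all $f'$ at bounded distance from $f$. Bavard \cite[Section 3.6]{Bavard} proved that $\|[\delta f]\|\geq D(f)/2$; see also \cite[Section 2.4]{scl}. Equality was established by Bavard for a particular counting quasimorphism and by Rolli \cite{Rolli} for split quasimorphisms on free products. Rolli states the general case as an open question, and we know of no later solution.

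\begin{theorem}\label{Gromov}
Every homogeneous quasimorphism $f$ on any group satisfies $\|[\delta f]\|=D(f)/2$.
\end{theorem}

The case $d=1$ of Theorem \ref{Main} corresponds to actions on the circle.

\begin{theorem}\label{Circle}
Let $f$ be a nonzero homogeneous quasimorphism on a countable group $G$. There is a homomorphism $\phi:G\to\HZ$ with $f=T_\R\circ\phi$ if and only if $D(f)\leq1/q(f)$. In particular, every integer-valued homogeneous quasimorphism of defect $1$ on $G$ is of this form.
\end{theorem}

Earlier characterizations ask for an auxiliary object: a cocycle with values in $\{0,1\}$ (Ghys \cite{Ghys1,Ghys2}), a suitable cocycle on a Poisson boundary (Burger \cite[Theorem 4.5]{Burger}), or a total left-invariant order \cite[Section 4]{BSH2}. Theorem \ref{Circle} involves only the values of $f$; its proof uses the theorem of Ghys. Burger also showed that the real bounded Euler class of a circle action has norm $0$ or $1/(2r)$ with $r\in\N$ \cite[Corollary 1.6]{Burger}. In view of Theorem \ref{Gromov}, Corollary \ref{Gap} extends this phenomenon from $d=1$ to all $d$.

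\medskip

Finally, Ben Simon and Hartnick ask which quasimorphisms can be realized by globally hyperbolic quasi-total triples (the definitions are recalled in Subsection \ref{SecHyp}). They find such a realization for the Guichardet--Wigner quasimorphisms of Hermitian Lie groups of tube type, and leave the remaining Hermitian groups open \cite[Section 1]{BSH2}.

\begin{theorem}\label{Hyp}
Let $f$ be a nonzero homogeneous quasimorphism on $G$. Then $G$ acts effectively and dominatingly, by homeomorphisms, on a locally compact, complete, globally hyperbolic quasi-total triple $(X,\preceq,T)$. There is a height function $h$ with $h\circ T=h+1$ such that $(X,\preceq,h)$ is a half-space order on which the action has bounded defect and translation number $f$. Moreover, either of the following can be arranged:
\begin{itemize}
\item[(i)] The defect of the action is $d(f)$.
\item[(ii)] If $G$ is locally compact and $f$ is continuous, the map $G\times X\to X$ is continuous.
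\end{itemize}
\end{theorem}

Part (ii) covers all Guichardet--Wigner quasimorphisms. Our $X$ is built from a space of functions, and we do not claim that it can be chosen to be a manifold. We also do not consider bi-invariant orders which fail to be quasi-total.

\medskip

In Section \ref{SecGauges} we translate Problem \ref{Prob} into a question about subadditive functions, which we call gauges. Section \ref{SecScreens} contains the main tool, Lemma \ref{Screen}, and uses it to construct optimal gauges. The matching lower bound is proved in Section \ref{SecLower}, and Section \ref{SecAppl} contains the applications.

\section{Gauges and half-space orders}\label{SecGauges}

\subsection{Gauges}
From now on $f$ is a nonzero homogeneous quasimorphism on $G$, and we abbreviate $D:=D(f)$ and $q:=q(f)$. We use freely that $f$ is invariant under conjugation, hence under cyclic permutation of the factors of a product. Write $[a,b]:=aba^{-1}b^{-1}$ and
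\[\kappa(a):=\sup_{b\in G}f([a,b]).\]
The function $\kappa$ is conjugation-invariant. By a lemma of Bavard (\cite{Bavard}, see \cite[Lemma 2.24]{scl}),
\begin{equation}\label{Bav}
D=\sup_{a\in G}\kappa(a).
\end{equation}

\begin{definition}
A \emph{gauge} for $f$ is a function $u:G\to\R$ such that
\[u(gk)\leq u(g)+u(k),\qquad \lim_{n\to\infty}\frac{u(g^n)}n=f(g)\qquad(g,k\in G),\]
and whose \emph{spread} $\sigma(u):=\sup_{g\in G}\,(u(g)+u(g^{-1}))$ is finite. It is \emph{integral} if it takes values in $\Z$.
\end{definition}

Integral gauges of spread $1$ are essentially the minimal quasimorphisms of Kim, Koberda and Mj \cite{KKM}. Every gauge satisfies
\begin{equation}\label{Basic}
f\leq u\leq f+\sigma(u),\qquad 0\leq u(g)+u(k)-u(gk)\leq\sigma(u).
\end{equation}
Indeed, $f\leq u$ by subadditivity, so $u(g)\leq\sigma(u)-u(g^{-1})\leq\sigma(u)+f(g)$. The last inequality follows from $u(g)\leq u(gk)+u(k^{-1})$.

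\begin{lemma}\label{MakeGauge}
Let $G$ act on a nonempty set $X$, and let $h:X\to\R$ satisfy \eqref{DefectAction} for some real number $d$. Suppose that $h(g^na_0)/n\to f(g)$ for some $a_0\in X$ and all $g\in G$. Then
\[u(g):=\sup_{a\in X}\,(h(ga)-h(a))\]
is a gauge for $f$ with $\sigma(u)\leq d$. If $h$ takes values in $\frac1r\Z$ for some $r\in\N$, then so does $u$.
\end{lemma}

\begin{proof}
By \eqref{DefectAction}, $u(g)$ differs from $h(ga_0)-h(a_0)$ by at most $d$. So $u$ is finite and $u(g^n)/n\to f(g)$. Subadditivity follows from
\[h(gka)-h(a)=(h(gka)-h(ka))+(h(ka)-h(a)).\]
Since $u(g^{-1})=\sup_b\,(h(b)-h(gb))$, the bound $\sigma(u)\leq d$ is a restatement of \eqref{DefectAction}. The last claim is clear.
\end{proof}

\subsection{Quasi-total orders from gauges}
The following proposition reduces Theorem \ref{Main} to a statement about integral gauges.

\begin{proposition}\label{Dictionary}
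A bi-invariant partial order $\leq$ on $G$ is quasi-total of defect bounded by $d$ with translation number $f$ if and only if $f$ sandwiches $\leq$ and $f$ has an integral gauge of spread at most $d$.
\end{proposition}

\begin{proof}
Suppose that $\leq$ is induced by an action on $(X,\preceq,h)$ of defect bounded by $d$ with translation number $f$. Lemma \ref{MakeGauge} gives an integral gauge $u$ with $\sigma(u)\leq d$. For $g,k\in G$ and $a\in X$ we have, by \eqref{Basic},
\[h(kga)-h(ka)\geq-u(kg^{-1}k^{-1})\geq f(g)-d.\]
Hence $f(g)\geq w+d$ implies $g\geq e$, so $f$ sandwiches $\leq$. (This is \cite[Proposition 2.6]{BSH2}.)

Conversely, let $u$ be an integral gauge with $\sigma(u)\leq d$. Choose $C\geq D$, $C>0$, such that $f(g)\geq C$ implies $g\geq e$. We first check that $f$ is monotone. If $g\geq e$ and $f(g)<0$, then $g^{-n}\geq e$ for large $n$, so $g^n=e$, which contradicts $f(g)<0$. If now $x\leq y$, then $y^nx^{-n}\geq e$ for all $n\in\N$. Hence $nf(y)-nf(x)+D\geq0$ for all $n$, and $f(x)\leq f(y)$.

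Let $X:=G\times\Z$, with the effective action $g(x,n):=(gx,n)$ and the surjective height function $h(x,n):=u(x)+n$. For $a=(x,n)$ and $b=(y,m)$ put
\[\rho(a,b):=f(x^{-1}y)+m-n,\]
and declare $a\preceq b$ if
\[\text{(I)}\ \ n=m\text{ and }x\leq y,\qquad\text{or}\qquad\text{(II)}\ \ \rho(a,b)>C.\]
Two relations of type (I) compose to one of type (I). Two relations of type (II) compose to one of type (II), because $C\geq D$. Relations of different types compose to one of type (II), because $f$ is monotone. Since $\rho(a,a)=0$, it follows that $\preceq$ is a partial order. By \eqref{Basic},
\[\rho(a,b)\geq h(b)-h(a)-d-D,\]
so $(X,\preceq,h)$ is a half-space order. Moreover,
\[-u(g^{-1})\leq h(ga)-h(a)\leq u(g),\]
so the action has defect bounded by $d$ and translation number $f$. When $n=m$, condition (II) implies (I). Thus $\preceq$ restricts to $\leq$ on each $G\times\{n\}$, and the induced order is $\leq$.
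\end{proof}

\section{Screens and optimal gauges}\label{SecScreens}

The goal of this section is the following result.

\begin{theorem}\label{Optimal}
There is a gauge $u$ for $f$ with $\sigma(u)\leq D$. If $q<\infty$, then $u$ can be chosen with values in $\frac1q\Z$.
\end{theorem}

For comparison, the obvious gauge $f+D$ has spread $2D$.

\subsection{The screening lemma}
We construct elements $l,r\in G$ which shield $g$ from $s$ in the product $glsr$, in the sense that $f(glsr)$ is close to a function of $g$ plus a function of $s$. For given $g$ and $s$ this will hold for most members of a finite family of pairs $(l,r)$. It is essential that the family does not depend on $g$ and $s$. We write $\E_j$ for the average over $j$ in a finite set $J$.

\begin{lemma}\label{Screen}
For every $\eps>0$ there are a finite nonempty set $J$ and elements $l_j,r_j,\lambda_j,\mu_j\in G$, $j\in J$, such that for all $g,s\in G$:
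\begin{itemize}
\item[(a)] $\E_j\,|f(g\,l_j\,s\,r_j)-f(g\lambda_j)-f(s\mu_j)-D|\leq\eps$;
\item[(b)] $\E_j\,|D-\kappa(g\lambda_j)|\leq\eps$.
\end{itemize}
\end{lemma}

We call such a family an \emph{$\eps$-screen}. The proof rests on a principle which is familiar from the theory of stable commutator length, see for instance \cite{Faces}: if a surface is almost extremal for $f$, then so are most pairs of pants in it. Our argument is an algebraic version of this.

\begin{proof}
By \eqref{Bav} there is a commutator $c=[a,b]$ with $f(c)\geq D-\eps/8$. Choose $n\in\N$ with $4D\leq n\eps/2$, and let $J:=\{1,\dots,n\}$. Put $\bar a:=ba^{-1}b^{-1}$, so that $c=a\bar a$, and put $\bar c:=\bar aa$. Then $f(\bar a)=-f(a)$ and $f(\bar c)=f(c)$. For $j\geq0$ define
\[\lambda_j:=c^ja^{-j},\qquad\mu_j:=\bar c^{\,j}\bar a^{-j}.\]
The elements
\[A_j:=\lambda_j^{-1}\lambda_{j+1}=a^{j+1}\bar aa^{-j-1},\qquad B_j:=\mu_j^{-1}\mu_{j+1}=\bar a^{j+1}a\bar a^{-j-1}\]
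are conjugate to $a^{-1}$ and to $a$, respectively. So we can choose $k_j\in G$ with $B_j=k_jA_j^{-1}k_j^{-1}$. Define
\[l_j:=\lambda_jk_j^{-1},\qquad r_j:=\mu_jk_j.\]

Now fix $g,s\in G$, and put $x_j:=g\lambda_j$, $y_j:=s\mu_j$ and $m_j:=g\,l_j\,s\,r_j$. Since $x_{j+1}=x_jA_j$,
\[m_j=x_j\cdot k_j^{-1}y_jk_j=x_{j+1}\cdot k_j^{-1}B_jy_jk_j,\]
and $B_jy_j$ is conjugate to $y_jB_j=y_{j+1}$. Thus $m_j$ is the product of a conjugate of $x_j$ and a conjugate of $y_j$. It is also the product of a conjugate of $x_{j+1}$ and a conjugate of $y_{j+1}$. With $S_j:=f(x_j)+f(y_j)$, the numbers
\[\alpha_j:=S_j+D-f(m_j),\qquad\beta_j:=f(m_j)+D-S_{j+1}\]
are therefore non-negative. On the other hand,
\begin{align*}
f(x_{n+1})&\geq f(g)+(n+1)(f(c)-f(a))-2D,\\
f(y_{n+1})&\geq f(s)+(n+1)(f(c)+f(a))-2D,
\end{align*}
and $S_0=f(g)+f(s)$. Telescoping gives
\begin{equation}\label{Telescope}
\begin{split}
\sum_{j=0}^n(\alpha_j+\beta_j)&=2(n+1)D+S_0-S_{n+1}\\
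&\leq2(n+1)(D-f(c))+4D\leq n\eps.
\end{split}
\end{equation}
The absolute value in (a) is $\alpha_j$, so (a) follows.

For (b), let $j\in J$. By the above, $m_{j-1}$ is conjugate to $x'y_j$ and $m_j$ is conjugate to $x''y_j$, for suitable conjugates $x',x''$ of $x_j$. From $x''y_j=(x''x'^{-1})(x'y_j)$ we get
\[f(x''x'^{-1})\geq f(m_j)-f(m_{j-1})-D=D-\alpha_j-\beta_{j-1}.\]
Writing $x'=zx''z^{-1}$, we see that $x''x'^{-1}=[x'',z]$. Hence
\[0\leq D-\kappa(x_j)\leq\alpha_j+\beta_{j-1},\]
and (b) follows from \eqref{Telescope}.
\end{proof}

\subsection{Construction of optimal gauges}
For a function $\psi:G\to\R$ and $g,x,x'\in G$ put
\[\Delta_\psi(g;x,x'):=\psi(gx)+\psi(x')-\psi(gx')-\psi(x).\]
In view of Lemma \ref{MakeGauge} we look for a function $\psi$ close to $f$ with $|\Delta_\psi|\leq D$. Given an $\eps$-screen, our candidates are
\[\psi_i(g):=f(g\lambda_i)-f(\lambda_i)\qquad(i\in J).\]
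They satisfy $|\psi_i-f|\leq D$.

\begin{lemma}\label{Cross}
For every $\eps$-screen and all $g,x,x'\in G$,
\[\E_i\max\{0,\ |\Delta_{\psi_i}(g;x,x')|-D\}\leq5\eps.\]
\end{lemma}

\begin{proof}
We use the screen twice, with independent indices $i,j\in J$. For real functions $P,P'$ of $(i,j)$ write $P\approx_kP'$ if $\E_i\E_j|P-P'|\leq k\eps$. Let $t_j$ stand for one of $\lambda_j,\mu_j,l_j,r_j$. Applying Lemma \ref{Screen}(a) in the index $i$, for each fixed $j$, gives
\begin{equation}\label{Inner}
f(y\,l_i\,t_j\,r_i)\approx_1\psi_i(y)+\big(f(\lambda_i)+f(t_j\mu_i)+D\big)\qquad(y\in G).
\end{equation}
The term in parentheses does not depend on $y$. Below, $C'_{ij}$, $C''_{ij}$ and $C_{ij}$ denote numbers which do not depend on $g,x,x'$.

Consider
\[W:=(r_i\,gx\,l_i)\;l_j\;(r_i\,x'\,l_i)\;r_j.\]
We apply Lemma \ref{Screen}(a) in the index $j$, for each fixed $i$, and then \eqref{Inner} twice:
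\begin{align*}
f(W)&\approx_1f(gx\,l_i\lambda_jr_i)+f(x'\,l_i\mu_jr_i)+D\\
&\approx_2\psi_i(gx)+\psi_i(x')+C'_{ij}.
\end{align*}
On the other hand, $W$ is conjugate to $W_1W_2$, where
\[W_1:=x\,l_il_jr_i,\qquad W_2:=x'\,l_ir_jr_i\,g.\]
Since $W_2$ is conjugate to $gx'\,l_ir_jr_i$, \eqref{Inner} gives
\[f(W_1)+f(W_2)\approx_2\psi_i(x)+\psi_i(gx')+C''_{ij}.\]
Now $|f(W)-f(W_1)-f(W_2)|\leq D$. With $C_{ij}:=C'_{ij}-C''_{ij}$ we obtain
\[|\Delta_{\psi_i}(g;x,x')+C_{ij}|\leq D+R_{ij}\]
for some $R_{ij}\geq0$ with $\E_i\E_jR_{ij}\leq5\eps$. Exchanging $x$ and $x'$ changes the sign of $\Delta_{\psi_i}$ and does not affect $C_{ij}$. So we also have
\[|\Delta_{\psi_i}(g;x,x')-C_{ij}|\leq D+R'_{ij}\]
for some $R'_{ij}\geq0$ with $\E_i\E_jR'_{ij}\leq5\eps$. The triangle inequality yields
\[|\Delta_{\psi_i}(g;x,x')|\leq D+\tfrac12(R_{ij}+R'_{ij}),\]
and averaging proves the lemma.
\end{proof}

\begin{lemma}\label{AlmostIntegral}
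If $q<\infty$, then for every $\eps$-screen and every $g\in G$,
\[\E_i\,{\rm dist}\big(\psi_i(g),\tfrac1q\Z\big)\leq2\eps.\]
\end{lemma}

\begin{proof}
By thickness there is $s\in G$ such that $f(r_igl_is)$ and $f(r_il_is)$ lie in $\frac1q\Z$ for all $i\in J$. Then $f(gl_isr_i)-f(l_isr_i)\in\frac1q\Z$. By Lemma \ref{Screen}(a), applied to $(g,s)$ and to $(e,s)$, this number differs from $\psi_i(g)$ by at most $2\eps$ on average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Optimal}]
The set $\Psi$ of all functions $\psi:G\to\R$ with $|\psi-f|\leq D$ is compact for the topology of pointwise convergence. For a finite nonempty set $K\subset G$ and $\eta>0$, let $\Psi(K,\eta)$ be the closed set of those $\psi\in\Psi$ for which
\begin{itemize}
\item $|\Delta_\psi(g;x,x')|\leq D+\eta$ for all $g,x,x'\in K$, and
\item if $q<\infty$, then ${\rm dist}(\psi(g),\frac1q\Z)\leq\eta$ for all $g\in K$.
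\end{itemize}
Take an $\eps$-screen with $(5|K|^3+2|K|)\eps\leq\eta$. Adding up the estimates of Lemmas \ref{Cross} and \ref{AlmostIntegral}, we find $i\in J$ with $\psi_i\in\Psi(K,\eta)$. Hence the sets $\Psi(K,\eta)$ have the finite intersection property, and some $\psi$ lies in all of them. This function satisfies $|\psi-f|\leq D$ and $|\Delta_\psi|\leq D$, and it takes values in $\frac1q\Z$ if $q<\infty$. Now apply Lemma \ref{MakeGauge} to the left action of $G$ on itself, with $h:=\psi$ and $d:=D$.
\end{proof}

\section{Lower bounds for the spread}\label{SecLower}

In this section we prove the counterpart of Theorem \ref{Optimal}, and then deduce Theorem \ref{Main}.

\begin{theorem}\label{Lower}
Every gauge $u$ for $f$ satisfies $\sigma(u)\geq D$. Every integral gauge satisfies $\sigma(u)\geq D+1-1/q$.
\end{theorem}

Let $\bar f:G\to\R/\Z$ be the reduction of $f$ modulo $1$. We write $\ord(v)\in\N\cup\{\infty\}$ for the order of $v\in\R/\Z$.

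\subsection{A bound for commutators}
For translation numbers of circle actions, that is, for $N=1$, part (ii) of the next proposition is due to Calegari and Walker \cite[Example 4.9]{CW}.

\begin{proposition}\label{Comm}
Let $u$ be a gauge for $f$, let $N:=\sigma(u)$, and let $a\in G$.
\begin{itemize}
\item[(i)] We have $\kappa(a)\leq N$.
\item[(ii)] If $u$ is integral, then $\kappa(a)\leq N-1+1/\ord(\bar f(a))$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $b\in G$, and put $c:=[a,b]$ and $\theta:=f(a)$. For $n,m\in\Z$ let
\[M(n,m):=u(a^{-n}ba^m).\]
By \eqref{Basic},
\begin{equation}\label{Diagonal}
f(ba^p)\leq M(n,n+p)\leq f(ba^p)+N\qquad(n,p\in\Z).
\end{equation}
For all $n,n',m\in\Z$ we have
\[a^{-n}ca^{n'}=(a^{-(n-1)}ba^m)\,(a^{-n'}ba^{m+1})^{-1},\]
and hence
\begin{equation}\label{Step}
u(a^{-n}ca^{n'})\leq N+M(n-1,m)-M(n',m+1).
\end{equation}
For $n'=n$ this gives
\begin{equation}\label{Step2}
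f(c)\leq N+M(n-1,m)-M(n,m+1).
\end{equation}

(i) Take $m=n-1$ in \eqref{Step2} and average over $n=1,\dots,k$. The sum telescopes, and $M(n,n)$ is bounded by \eqref{Diagonal}. Letting $k\to\infty$ we get $f(c)\leq N$.

(ii) If $M(n,m+1)>M(n-1,m)$ for some $n,m$, then \eqref{Step2} and integrality give $f(c)\leq N-1$, which suffices. Otherwise, for each $p\in\Z$ the integer sequence $n\mapsto M(n,n+p)$ is non-increasing. By \eqref{Diagonal} it is eventually equal to a constant $F(p)\in\Z$, and $F(p)-p\theta$ is a bounded function of $p$.

Fix $j\in\N$. There is $p\in\Z$ with
\[F(p)-F(p-j)\leq\lfloor j\theta\rfloor,\]
since otherwise all these differences would be at least $\lfloor j\theta\rfloor+1>j\theta$, and $F(p)-p\theta$ would be unbounded. Taking $m=n-1+p$ and $n'=n+j$ in \eqref{Step}, we get, for all sufficiently large $n$,
\[u(a^{-n}ca^{n+j})\leq N+F(p)-F(p-j)\leq N+\lfloor j\theta\rfloor.\]
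Apply this to $n,n+j,\dots,n+(k-1)j$ and use subadditivity. The result is
\[kf(c)+kj\theta-D\leq f(c^ka^{kj})\leq u(a^{-n}c^ka^{n+kj})\leq k(N+\lfloor j\theta\rfloor).\]
Letting $k\to\infty$ gives $f(c)\leq N-(j\theta-\lfloor j\theta\rfloor)$. The supremum of $j\theta-\lfloor j\theta\rfloor$ over $j\in\N$ is $1-1/\ord(\bar f(a))$, which completes the proof.
\end{proof}

\subsection{Common denominators}
Proposition \ref{Comm} and Lemma \ref{Screen}(b) will show that the values of $f$ on some thick set have bounded denominators. The next lemma produces a common denominator subject to the same bound.

\begin{lemma}\label{Coset}
Let $V\subset\Q/\Z$ be a finite set such that $\bar f^{-1}(V)$ is thick. Then $V$ contains an element of order at least $q$. In particular, $q<\infty$.
\end{lemma}

\begin{proof}
Let $A\subset V$ be minimal among the subsets with thick preimage; it is nonempty. For each $v\in A$ there is a finite set $K_v\subset G$ such that $\bar f(K_vt)\not\subset A\setminus\{v\}$ for all $t\in G$. Let $K$ be the union of $\{e\}$ and the sets $K_v$. Then for all $t\in G$,
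\begin{equation}\label{Minimal}
\bar f(Kt)\subset A\ \Longrightarrow\ \bar f(Kt)=A.
\end{equation}
Let $\Gamma=\frac1n\Z/\Z$ be the subgroup generated by $A$, and take an $\eps$-screen with $4|K|^2\eps<1/n$. By thickness there is $t\in G$ such that
\[P_i(g,k):=\bar f(k\,r_i\,g\,l_i\,t)=\bar f(g\,l_i\,(tk)\,r_i)\]
lies in $A$ for all $g,k\in K$ and $i\in J$. Applying \eqref{Minimal} to the elements $r_il_it$ and $l_itr_i$, we get
\begin{equation}\label{Onto}
P_i(e,K)=P_i(K,e)=A\qquad(i\in J).
\end{equation}
Consider, for $g,k\in K$, the element
\[P_i(g,k)-P_i(g,e)-P_i(e,k)+P_i(e,e)\in\Gamma.\]
When each of the four terms is approximated by Lemma \ref{Screen}(a), the approximating terms cancel. So the distance of this element from $0$ in $\R/\Z$ has average at most $4\eps$ over $i\in J$. By the choice of $\eps$, there is an index $i$ for which all $|K|^2$ of these distances are smaller than $1/n$, hence zero. With $v_0:=P_i(e,e)$ it follows from \eqref{Onto} that $A+A-v_0\subset A$.

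Thus $\Lambda:=A-v_0$ is a subset of the finite group $\Gamma$ which is closed under addition, hence a subgroup. The coset $A=v_0+\Lambda$ generates $\Gamma/\Lambda$. A generator of a quotient of a finite cyclic group lifts to a generator, so $A$ contains an element of order $n$. Finally, $f^{-1}(\frac1n\Z)$ contains the thick set $\bar f^{-1}(A)$, so $q\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lower}]
Put $N:=\sigma(u)$. Proposition \ref{Comm}(i) and \eqref{Bav} give $D\leq N$.

Now let $u$ be integral, so that $N\in\N_0$. If $D\leq N-1$, there is nothing to prove. Otherwise there is $Q\in\N$ with
\[N-1+\frac1{Q+1}<D\leq N-1+\frac1Q.\]
Let $\eta:=D-(N-1+\frac1{Q+1})>0$, and let $V$ be the finite set of elements of $\R/\Z$ of order at most $Q$. By Proposition \ref{Comm}(ii), $\kappa(a)>D-\eta$ implies $\bar f(a)\in V$.

Given a finite nonempty set $K\subset G$, take an $\eps$-screen with $|K|\eps<\eta$. By Lemma \ref{Screen}(b) there is $j\in J$ with $\kappa(g\lambda_j)>D-\eta$ for all $g\in K$. Hence $K\lambda_j\subset\bar f^{-1}(V)$. So $\bar f^{-1}(V)$ is thick, and Lemma \ref{Coset} gives $q\leq Q$. Therefore
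\[D\leq N-1+\frac1Q\leq N-1+\frac1q.\qedhere\]
\end{proof}

\subsection{The minimal defect}

\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Dictionary} it suffices to show that $f$ has an integral gauge of spread at most $d$ if and only if $D+1-1/q\leq d$. Necessity is Theorem \ref{Lower}.

For sufficiency let $u$ be the gauge from Theorem \ref{Optimal}. Then $\lceil u\rceil$ is an integral gauge. We have $\lceil u\rceil<u+1$ in any case, and $\lceil u\rceil\leq u+1-1/q$ if $q<\infty$. In both cases
\[\lceil u(g)\rceil+\lceil u(g^{-1})\rceil<D+2-\frac1q\leq d+1.\]
The left-hand side is an integer, so $\sigma(\lceil u\rceil)\leq d$. The formula for $d(f)$ follows, since $f$ sandwiches at least one order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Gap}]
If $q=\infty$, then $d(f)=\lceil D\rceil+1$. Let $q<\infty$. The gauge from Theorem \ref{Optimal} takes values in $\frac1q\Z$, and it has spread exactly $D$ by Theorem \ref{Lower}. Hence $D=m+j/q$ with $m\in\Z$ and $1\leq j\leq q$. Then $\lceil D\rceil=m+1$, while $d(f)=\lceil m+1+(j-1)/q\rceil$ equals $m+1$ if $j=1$ and $m+2$ otherwise. This proves the first two assertions and shows that only the listed pairs can occur. Example \ref{Examples} shows that all of them do.
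\end{proof}

\begin{example}\label{Examples}
We have $D(T_\R)=1$ \cite[Proposition 2.92]{scl}, and the action of $\HZ$ on $\R$ has defect $1$. So $q(T_\R)=1$ by Theorem \ref{Main}. Let $t=p/r>0$ be in lowest terms. Then $q(tT_\R)\leq r$, and equality holds because $t=D(tT_\R)$ is an integer multiple of $1/q(tT_\R)$. Therefore
\[d(tT_\R)=\Big\lceil t+1-\frac1r\Big\rceil.\]
This gives the pairs $(m+\frac1r,m+1)$. It also shows that $d(tT_\R)$ is not monotone in $t$: for $t=\frac43,\frac53,2$ its values are $2,3,2$.

For real $t\geq0$ consider $f(g,n):=tT_\R(g)+\sqrt2\,n$ on $\HZ\times\Z$. Here $D(f)=t$. Multiplication by $(e,1)$ changes $f$ by $\sqrt2$, so $q(f)=\infty$ and $d(f)=\lceil t\rceil+1$. Finally, the identity map of $\Z$ gives the pair $(0,0)$.
\end{example}

\section{Applications}\label{SecAppl}

\subsection{The Gromov norm}

\begin{proof}[Proof of Theorem \ref{Gromov}]
We may assume $f\neq0$. Let $u$ be the gauge from Theorem \ref{Optimal}. By \eqref{Basic}, the function $u-D/2$ is at bounded distance from $f$ and has defect at most $D/2$. Hence $\|[\delta f]\|\leq D/2$.

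The opposite inequality is Bavard's, and it can also be read off from our results. If $f'$ is at bounded distance from $f$, then $h:=f'$ satisfies \eqref{DefectAction} on $X=G$ with $d=2D(f')$. So $D\leq2D(f')$ by Lemma \ref{MakeGauge} and Theorem \ref{Lower}.
\end{proof}

\subsection{Actions on the circle}
For $\gamma\in{\rm Homeo}^+(S^1)$ let $\widetilde\gamma\in\HZ$ be the lift with $\widetilde\gamma(0)\in[0,1)$. The Euler cocycle $\eu$ is defined by
\[\widetilde\gamma\circ\widetilde{\gamma'}=\widetilde{\gamma\gamma'}+\eu(\gamma,\gamma').\]
We use the following theorem of Ghys (\cite{Ghys1}, \cite[Theorem 6.6]{Ghys2}). If $G$ is countable and a class in $H^2_b(G;\Z)$ is represented by a cocycle with values in $\{0,1\}$, then it is the class of $\rho^*\eu$ for some homomorphism $\rho:G\to{\rm Homeo}^+(S^1)$.

\begin{proof}[Proof of Theorem \ref{Circle}]
If $f=T_\R\circ\phi$, then Lemma \ref{MakeGauge}, applied to $X=\R$ and $h=\lfloor\,\cdot\,\rfloor$, gives an integral gauge of spread at most $1$. Theorem \ref{Lower} yields $D\leq1/q$.

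Conversely, let $D\leq1/q$. By Theorem \ref{Main} and Proposition \ref{Dictionary} there is an integral gauge $u$ with $\sigma(u)\leq1$. Put $v(g):=-u(g^{-1})$. By \eqref{Basic}, $v-f$ is bounded and the cocycle $v(gk)-v(g)-v(k)$ takes values in $\{0,1\}$. Ghys' theorem provides a homomorphism $\rho$ and a function $n:G\to\Z$, with $n-v$ bounded, such that
\[\eu(\rho(g),\rho(k))=n(gk)-n(g)-n(k).\]
Then $\phi(g):=\widetilde{\rho(g)}+n(g)$ defines a homomorphism $G\to\HZ$. The function $g\mapsto\phi(g)(0)-f(g)$ is bounded, so $T_\R\circ\phi=f$.
\end{proof}

\begin{remark}
Every $f$ has a positive multiple of defect at most $1$. By Theorem \ref{Main}, quasi-total orders of defect bounded by $2$ therefore suffice for the realization statement in \cite[Theorem 1.2]{BSH2}. Defect $1$ does not suffice. Indeed, ${\rm PSL}_2(\Z)$ has nonzero homogeneous quasimorphisms, but it is generated by torsion elements and so maps trivially to $\HZ$.
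\end{remark}

\subsection{Globally hyperbolic realizations}\label{SecHyp}
We recall the notions from \cite[Section 1]{BSH2}. A \emph{quasi-total triple} $(X,\preceq,T)$ consists of a poset and an order automorphism $T$ with two properties:
\begin{itemize}
\item For all $a,b\in X$ there is $n\in\N$ with $T^na\succ b$.
\item There is $N\in\N$ such that for all $a,b\in X$ we have $a\preceq T^kb$ or $b\preceq T^ka$ for some $0\leq k\leq N$.
\end{itemize}
The triple is \emph{complete} if $a\preceq Ta$ for all $a$. It is \emph{globally hyperbolic} if $X$ carries a topology in which the order intervals $[a,b]$ are compact and the sets $[a,\infty)$ and $(-\infty,a]$ are closed. An order-preserving action of $G$ is \emph{dominating} if it commutes with $T$ and $ga\succeq T^na$ for some $g\in G$, $a\in X$ and $n\in\N$.

Our construction imitates the horofunction compactification of a metric space.

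\begin{proof}[Proof of Theorem \ref{Hyp}]
We start by choosing a gauge $u$ with values in a group $\Lambda\in\{\Z,\R\}$. For (i), give $G$ the discrete topology, let $\Lambda=\Z$, and take an integral gauge of spread $d(f)$.

For (ii), let $\Lambda=\R$. Fix a right Haar measure and a continuous, compactly supported function $\chi\geq0$ of integral $1$. The function
\[f'(y):=\int f(xy)\chi(x)\,dx\]
is at bounded distance from $f$. By Lemma \ref{MakeGauge}, $u(g):=\sup_y(f'(gy)-f'(y))$ is a gauge. Since
\[f'(gy)-f'(y)=\int(f(xy)-f(y))\,(\chi(xg^{-1})-\chi(x))\,dx\]
and $|f(xy)-f(y)|\leq|f(x)|+D$, we have $u(g)\to0$ as $g\to e$.

In both cases let
\[X_0:=\{\xi:G\to\Lambda\mid\xi(x)-\xi(y)\leq u(x^{-1}y)\text{ for all }x,y\in G\},\]
with the pointwise order and the topology of pointwise convergence. This set contains the function $x\mapsto u(x^{-1})$. It is preserved by adding constants from $\Lambda$, and by the action $(g\xi)(x):=\xi(g^{-1}x)$. Every $\xi\in X_0$ satisfies
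\begin{equation}\label{Box}
-u(x)\leq\xi(x)-\xi(e)\leq u(x^{-1})\qquad(x\in G).
\end{equation}
Hence the sets $\{\xi\in X_0\mid|\xi(e)|\leq R\}$ are compact, and $X_0$ is locally compact. Moreover, for $\xi,\xi'\in X_0$,
\begin{equation}\label{Compare}
\xi-\xi'\leq\xi(e)-\xi'(e)+\sigma(u).
\end{equation}

Let $Y:=G\cup\{\infty\}$ be the one-point compactification of $G$, with the action by left translations. Let $X:=X_0\times Y$ with the diagonal action, which is effective and by homeomorphisms. Define
\[T(\xi,y):=(\xi+1,y),\qquad h(\xi,y):=\lfloor\xi(e)\rfloor,\]
and declare $(\xi,y)\preceq(\xi',y')$ if
\[(\xi\leq\xi'\text{ and }y=y')\qquad\text{or}\qquad\xi+1\leq\xi'.\]
This is a partial order which is invariant under $G$ and $T$ and closed in $X\times X$. Each interval $[a,b]$ is a closed set on which $\xi(e)$ is bounded, so it is compact. By \eqref{Compare}, $h(a)-h(b)\geq\sigma(u)+2$ implies $a\succeq b$. Together with $h\circ T=h+1$ and $a\prec Ta$, this shows that $(X,\preceq,h)$ is a half-space order and that $(X,\preceq,T)$ is a complete, globally hyperbolic quasi-total triple.

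By \eqref{Box},
\[-u(g^{-1})\leq(g\xi)(e)-\xi(e)\leq u(g).\]
So the action has bounded defect and translation number $f$. It is dominating because $f$ is unbounded. In case (i) its defect is at most $\sigma(u)=d(f)$, hence equal to $d(f)$.

In case (ii), for $g,g_0,x\in G$ and $\xi\in X_0$ we have
\[|\xi(g^{-1}x)-\xi(g_0^{-1}x)|\leq\max\{u(k),u(k^{-1})\},\qquad k:=x^{-1}gg_0^{-1}x.\]
The right-hand side does not depend on $\xi$ and tends to $0$ as $g\to g_0$. Thus the action on $X_0$ is jointly continuous. So is the action on $Y$, and hence the action on $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bavard}
C.~Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. (2) \textbf{37} (1991), 109--150.

\bibitem{BSH1}
G.~Ben Simon and T.~Hartnick, \emph{Reconstructing quasimorphisms from associated partial orders and a question of Polterovich}, Comment. Math. Helv. \textbf{87} (2012); arXiv:0811.2608.

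\bibitem{BSH2}
G.~Ben Simon and T.~Hartnick, \emph{Quasi-total orders and translation numbers}, arXiv:1106.6307.

\bibitem{Burger}
M.~Burger, \emph{An extension criterion for lattice actions on the circle}, in: Geometry, rigidity, and group actions, Univ. Chicago Press, 2011; arXiv:0905.0136.

\bibitem{scl}
D.~Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem{Faces}
D.~Calegari, \emph{Faces of the scl norm ball}, Geom. Topol. \textbf{13} (2009), 1313--1336.

\bibitem{CW}
D.~Calegari and A.~Walker, \emph{Ziggurats and rotation numbers}, J. Mod. Dyn. \textbf{5} (2011), 711--746.

\bibitem{EP}
Y.~Eliashberg and L.~Polterovich, \emph{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. \textbf{10} (2000), 1448--1476.

\bibitem{Ghys1}
\'E.~Ghys, \emph{Groupes d'hom\'eomorphismes du cercle et cohomologie born\'ee}, Contemp. Math. \textbf{58}, Part III (1987), 81--106.

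\bibitem{Ghys2}
\'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem{KKM}
S.-h.~Kim, T.~Koberda and M.~Mj, \emph{Flexibility of group actions on the circle}, Lecture Notes in Math. 2231, Springer, 2019; arXiv:1610.04098.

\bibitem{Rolli}
P.~Rolli, \emph{Split quasicocycles}, arXiv:1305.0095.

\end{thebibliography}

\end{document}
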